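\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recovering forms from powers of traces]{Recovering newforms and
$l$-adic representations from powers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajan proved that two newforms are twists of one another when the
$m$-th powers of their Hecke eigenvalues agree at sufficiently many
primes, together with an analogue for tensor and symmetric powers of
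$l$-adic representations. We give a short proof, by a covering argument
in the Galois group and Burnside's theorem. It needs no refinement of
strong multiplicity one, no $l$-adic analytic sets and no compact forms
of reductive groups. For CM forms it lowers the density threshold from
$1-2^{-(2m+1)}$ to $3/4$, which is optimal for even $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $f'$ be normalized cuspidal newforms of weights
$k,k'\geq 2$, levels $N,N'$ and Nebentypus characters $\omega,\omega'$.
Write $a_p(f)$ for the Hecke eigenvalue of $f$ at $p$, and $ud(T)$ for
the upper density of a set $T$ of primes. For a Dirichlet character
$\chi$, let $\chi_p$ be its component of $p$-power conductor. Our aim is
a short proof of the following form of Rajan's theorem
\cite[Theorem 1.1]{Ra04}.

\begin{theorem}\label{thm:mf}
Fix $m\geq 1$, and let $T$ be the set of primes $p\nmid NN'$ with
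$a_p(f)^m=a_p(f')^m$.

a) Suppose that $f$ does not have CM and that $ud(T)>0$. Then there is a
Dirichlet character $\chi$ with
\begin{equation}\label{eq:twist}
a_p(f)=a_p(f')\chi(p)\qquad\text{for all } p\nmid NN',
\end{equation}
and we have $k=k'$ and $\omega=\omega'\chi^2$. The set $T$ has density
$1/r$, where $r$ is the order of $\chi^m$. Thus $\chi^m=1$ if and only
if $ud(T)>1/2$.

b) Suppose that $ud(T)>3/4$. Then, whether or not $f$ has CM,
\eqref{eq:twist} holds for a Dirichlet character with $\chi^m=1$.

c) Suppose in a) or b) that $N$ and $N'$ are squarefree. Then for each
prime $p$, either $\chi_p=1$ or $\chi_p=\omega_p=(\omega'_p)^{-1}$. In
particular $f=f'$ when $\omega$ and $\omega'$ have coprime conductors,
for instance when one of them is trivial.
\end{theorem}

The case $m=1$ goes back to Rajan \cite{Ra98}, and the case $m=2$ to
Ramakrishnan \cite{DR}. In \cite{Ra04}, part b) carries the stronger
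hypothesis $ud(T)>1-2^{-(2m+1)}$. Two subsidiary clauses of the
statement printed there are false without a further hypothesis: that
$\chi$ has order $m$ in a), and that squarefree levels always force
$f=f'$. Example \ref{ex:13} refutes both. The end of a) and part c) are
their corrected forms.

The same argument gives the result on $l$-adic representations announced
in the abstract of \cite{Ra04}. Let $K$ be a number field with absolute
Galois group $G_K$, and let $E$ be a finite extension of $\Q_l$.

\begin{theorem}\label{thm:ladic}
Let $\rho_1,\rho_2:G_K\to GL_n(E)$ be continuous and semisimple. Assume
that $\rho_1$ is absolutely irreducible and that the Zariski closure of
its image is connected. Let $R$ be the $m$-th tensor or symmetric power,
$m\geq1$. If $R\circ\rho_1$ and $R\circ\rho_2$ have equal Frobenius
traces on a set of places of positive upper density, then
$\rho_2\simeq\rho_1\otimes\chi$ for a character $\chi:G_K\to E^*$ of
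finite order.
\end{theorem}

The proof in \cite{Ra04} starts from the refinements of strong
multiplicity one in \cite{Ra98}. These rest on an algebraic Chebotarev
theorem, proved with $l$-adic analytic sets, and on passing to a maximal
compact subgroup of the complexified monodromy group. The
representations are then recovered on the identity component, and the
isomorphism is extended to the whole group. The algebraic Chebotarev
theorem also underlies the later work of Patankar and Rajan \cite{PR}.
Kumar and Weiss \cite{KW} combine it with a large image theorem to treat
arbitrary polynomial relations between the eigenvalues of two non-CM
forms. A second approach, for $m=1,2$, goes through the joint Sato--Tate
law \cite{MP,Wo}. For two dihedral forms, Wong \cite{Wo} obtains the
threshold $7/8$, in Dirichlet density, from Rankin--Selberg theory.

We work in the Galois group itself. On a set of positive Haar measure
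the two traces differ by a fixed root of unity, and this relation is
\emph{linear} in the matrix entries. A covering argument shows that it
holds on a whole open coset $gH$. By linearity it then holds at $gh$ for
every $h$ in the group algebra of $H$, and a suitable choice of $h$
yields the twist. For a CM form we apply the same result to a subgroup
of index two. The arithmetic input is the Chebotarev theorem for finite
extensions and the standard facts about newforms listed in Section
\ref{sec:mf}.

Several of the ideas are borrowed. The covering argument is the one
behind the uncertainty inequality for finite groups \cite{Me,GGI},
applied near a point of density. Translates are also used by Kret and
Shin \cite[Lemma 1.1]{KS}, who prove a form of the algebraic Chebotarev
theorem by induction on the dimension of a subvariety. Our use of the
group algebra is modelled on the classical proof that characters
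determine semisimple representations. The steps taken from Rajan are
indicated where they occur.

Section \ref{sec:powers} contains the main argument, and Section
\ref{sec:ind} adapts it to induced representations. Section
\ref{sec:smo} passes from places to Haar measure and proves Theorem
\ref{thm:ladic}. Theorem \ref{thm:mf} is deduced in Section
\ref{sec:mf}; it does not depend on \S\ref{sec:sym} or on Theorem
\ref{thm:ladic}.

\section{Tensor and symmetric powers}\label{sec:powers}

Let $\Gamma$ be a profinite group with Haar probability measure $\mu$.
The letter $H$ always denotes an open normal subgroup. If
$X\subset\Gamma$ is closed, every open set containing $X$ contains some
$XH$, by compactness. Hence
\begin{equation}\label{eq:inf}
\mu(X)=\inf_H\mu(XH).
\end{equation}

Representations are continuous and finite dimensional over
$F=\overline{\Q}_l$, and $t_V$ is the trace function of $V$. Besides
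Schur's lemma we use two textbook facts. A semisimple representation
stays semisimple on a normal subgroup (Clifford). If $U_1,\dots,U_s$ are
pairwise non-isomorphic irreducible representations of $H$, then the
group algebra $F[H]$ maps onto $\prod_i\End_F(U_i)$ (Burnside,
Frobenius--Schur; see \cite[Ch.~XVII, \S3]{La}).

\subsection{Zeros of matrix coefficients}

\begin{lemma}\label{lem:coset}
Let $\phi:\Gamma\to F$ be a function whose translates
$\phi_h(x)=\phi(xh)$ span a space of finite dimension. If $\phi$
vanishes on a closed set $X$ of positive measure, then it vanishes on
some coset $gH$ with $g\in X$.
\end{lemma}

\begin{proof}
Let $d\geq1$ bound the dimension. By \eqref{eq:inf} we can choose $H$
with $\mu(XH\setminus X)<\mu(XH)/d$. Then
$\mu(gH\setminus X)<\mu(gH)/d$ for some $g\in X$. So for each $h\in H$,
the function $\phi_h$ is nonzero on less than a fraction $1/d$ of $gH$.
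Some $d$ of these functions span all of them, and these $d$ have a
common zero $x\in gH$. Therefore $\phi(xh)=0$ for all $h\in H$.
\end{proof}

The lemma applies to any linear combination of trace functions, since
its translates are linear combinations of finitely many matrix entries.

\subsection{Tensor powers}

Call $V$ \emph{stable} if $V=\bigoplus_iU_i^{\oplus n_i}$, where the
$U_i$ are representations of $\Gamma$ that are irreducible and pairwise
non-isomorphic on every open subgroup. For modular forms all the $n_i$
will be $1$, so that the $M_i$ below are characters of finite order.

\begin{proposition}\label{prop:tensor}
Let $V=\bigoplus_iU_i^{\oplus n_i}$ be stable, and let $W$ be semisimple
of the same dimension. Suppose that the set
\begin{equation}\label{eq:X}
X=\{g\in\Gamma\mid t_W(g)^m=t_V(g)^m\}
\end{equation}
has positive measure. Then
\[ W\simeq\bigoplus_iU_i\otimes M_i, \]
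where $M_i$ has dimension $n_i$ and open kernel. Moreover
$\mu(X)=1/[\Gamma:\Delta]$, where $\Delta$ is the open subgroup of
elements acting on $\bigoplus_iM_i$ by a scalar $\zeta$ with
$\zeta^m=1$.
\end{proposition}

\begin{proof}
The space $\Hom_H(U_i,W)$ is a representation of $\Gamma/H$ under
conjugation. It grows as $H$ shrinks, so it equals a fixed space $M_i$
for all small $H$. For such $H$, evaluation identifies $U_i\otimes M_i$
with the $U_i$-isotypical part of $W|_H$. Thus, as representations of
$\Gamma$,
\[ W\simeq W'\oplus\bigoplus_iU_i\otimes M_i, \]
where $W'|_H$ is semisimple and contains no $U_i|_H$.

Let $Y\subset X$ be any closed set of positive measure. For some $m$-th
root of unity $\zeta$, the function $t_W-\zeta t_V$ vanishes on a closed
subset of $Y$ of positive measure. Lemma \ref{lem:coset} gives $g\in Y$
and $H$, which we may take small, such that
\[ t_W(gh)=\zeta\,t_V(gh) \]
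for all $h\in H$, and hence for all $h\in F[H]$. Given $i$, choose
$h\in F[H]$ acting as $g^{-1}$ on $U_i$, and as zero on $W'$ and on the
other $U_j$. Dividing by $\dim U_i$, we get
\[ t_{M_i}(g)=\zeta n_i. \]
The left side is a sum of $\dim M_i$ roots of unity. By the triangle
inequality in $\C$ we have $\dim M_i\geq n_i$, with equality only if $g$
acts on $M_i$ as $\zeta$. Since $\dim W=\dim V$, equality holds for
every $i$, and $W'=0$. In particular $g\in Y\cap\Delta$.

Taking $Y=X$ proves the decomposition, which shows that
$\Delta\subset X$. The closed set $X\setminus\Delta$ does not meet
$\Delta$, so by the preceding paragraph it has measure zero.
\end{proof}

The use of the triangle inequality is a finite version of Rajan's
observation that a unitary $n\times n$ matrix of trace $n$ is the
identity \cite[\S4]{Ra04}.

\subsection{Symmetric powers}\label{sec:sym}

The next proof is the ordering argument of \cite[\S2.2]{Ra04}, applied
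to the eigenvalues of one element instead of the weights of a maximal
torus.

\begin{proposition}\label{prop:sym}
Let $\dim V=\dim W=n$. If $t_{S^mV}=t_{S^mW}$ on an open subgroup, then
$t_V=t_W$ on an open subgroup.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be the eigenvalues of $h$ on $V$
and on $W$. For $h$ in a small enough open subgroup they lie in the
torsion-free group $\{x\in F^*: |x-1|_l<|l|_l\}$. They then generate a
free abelian group, which we order lexicographically. Number them so
that $x_1\geq\dots\geq x_n$ and $y_1\geq\dots\geq y_n$.

All powers of $h$ have the same trace on $S^mV$ as on $S^mW$. So the
monomials of degree $m$ in the $x_i$ and in the $y_i$ form the same
multiset. Comparing the largest elements gives $x_1=y_1$. Suppose that
$j\geq2$ and $x_i=y_i$ for $i<j$. Remove from both multisets the
monomials in the first $j-1$ variables. The largest remaining elements
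are $x_1^{m-1}x_j$ and $y_1^{m-1}y_j$, so $x_j=y_j$.
\end{proof}

\section{Induced representations: the dihedral case}\label{sec:ind}

Let $\Gamma_0$ be an open subgroup of index two in $\Gamma$, and suppose
that $c\in\Gamma\setminus\Gamma_0$ satisfies $c^2=1$. For a character
$\alpha$ of $\Gamma_0$ put $\alpha^c(g)=\alpha(cgc)$. As in
\cite[\S3]{Ra04}, we obtain the twist by extending an invariant
character of $\Gamma_0$.

\begin{proposition}\label{prop:ind}
Let $V=\Ind_{\Gamma_0}^{\Gamma}\alpha$, where $\alpha^c/\alpha$ has
infinite order, and let $W$ be semisimple of dimension two. If the set
$X$ of \eqref{eq:X} has measure greater than $3/4$, then
$W\simeq V\otimes\eta$ for a character $\eta$ with $\eta^m=1$.
\end{proposition}

\begin{proof}
The restriction $V|_{\Gamma_0}=\alpha\oplus\alpha^c$ is stable, and $X$
contains more than half of $\Gamma_0$. Apply Proposition
\ref{prop:tensor} to $\Gamma_0$. The subgroup $\Delta$ has index less
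than two, so it is all of $\Gamma_0$. This means that
\[ W|_{\Gamma_0}\simeq\alpha\epsilon\oplus\alpha^c\epsilon \]
for a single character $\epsilon$ with $\epsilon^m=1$. Conjugation by
$c$ permutes the constituents, so $\alpha^c\epsilon^c$ is either
$\alpha\epsilon$ or $\alpha^c\epsilon$. The first is impossible because
$\alpha^c/\alpha$ has infinite order. Hence $\epsilon^c=\epsilon$, and
$c$ exchanges the two lines, so that
$W\simeq\Ind_{\Gamma_0}^{\Gamma}(\alpha\epsilon)$. Now extend $\epsilon$
to a character $\eta$ of $\Gamma$ by setting $\eta(c)=1$.
\end{proof}

\section{Densities of places and $l$-adic representations}\label{sec:smo}

For a set $T$ of finite places of a number field $K$, put
\[ ud(T)=\limsup_{x\to\infty}
\frac{\#\{v\in T\mid Nv\leq x\}}{\#\{v\mid Nv\leq x\}}. \]

\begin{lemma}\label{lem:cheb}
Let $X\subset G_K$ be closed and invariant under conjugation. If every
place in $T$ has a Frobenius element in $X$, then $ud(T)\leq\mu(X)$.
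\end{lemma}

\begin{proof}
The Chebotarev theorem for the finite group $G_K/H$ gives
$ud(T)\leq\mu(XH)$. Now use \eqref{eq:inf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladic}]
Let $V$ and $W$ be $\rho_1$ and $\rho_2$ with scalars extended to $F$,
and let $G_1$ be the Zariski closure of the image of $\rho_1$. As $G_1$
is connected, every open subgroup of $G_K$ has dense image in it. In
rational representations of $G_1$, all open subgroups therefore have the
same invariant subspaces and the same intertwiners. So $V$ and the
semisimplification of $S^mV$ are stable.

For tensor powers, Lemma \ref{lem:cheb} shows that the set $X$ of
\eqref{eq:X} has positive measure. For symmetric powers, apply Lemma
\ref{lem:cheb} and Proposition \ref{prop:tensor}, with exponent $1$, to
the semisimplifications of $S^mV$ and $S^mW$. We find that their traces
agree on an open subgroup. By Proposition \ref{prop:sym} so do $t_V$ and
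$t_W$, and again $\mu(X)>0$.

In both cases Proposition \ref{prop:tensor} gives
$W\simeq V\otimes\chi$, where $\chi$ is the character of $G_K/H$ on the
line $\Hom_H(V,W)$, for $H$ small. This line is defined over $E$, and
hence so are $\chi$ and the isomorphism.
\end{proof}

\begin{remark}
The proofs are unchanged if $ud$ is read as upper Dirichlet density.
With that reading they also apply to global function fields.
\end{remark}

\section{Applications to newforms}\label{sec:mf}

For each prime $l$, fix an embedding of $\overline{\Q}\subset\C$ in
$\overline{\Q}_l$. We use the following facts about a newform $f$ of
weight $k\geq2$. The first two are inputs to \cite{Ra04} as well, and
the third is needed only for part c).

\begin{enumerate}
\item There is an irreducible two dimensional representation $V_{f,l}$
of $G_\Q$ over $\overline{\Q}_l$ which is unramified at each
$p\nmid Nl$, where Frobenius has trace $a_p(f)$ and determinant
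$\omega(p)p^{k-1}$ (\cite{De}, \cite[\S2]{Ri}).
\item If $f$ does not have CM, then $V_{f,l}$ is irreducible on every
open subgroup. If $f$ has CM, then $V_{f,l}$ is induced from a character
$\alpha$ of $G_K$, with $K$ imaginary quadratic, and $\alpha^c/\alpha$
has infinite order, where $c$ is complex conjugation
\cite[\S\S3--4]{Ri}.
\item For $p\neq l$, the conductor exponent of $V_{f,l}$ at $p$ is the
exponent of $p$ in $N$ \cite{Ca}. In particular, if $p^2\nmid N$, the
inertia group $I_p$ fixes a nonzero vector.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
Choose any $l$, put $V=V_{f,l}$ and $W=V_{f',l}$, and define $X$ by
\eqref{eq:X}. By Lemma \ref{lem:cheb}, $\mu(X)\geq ud(T)$. Apply
Proposition \ref{prop:tensor} if $f$ does not have CM, and Proposition
\ref{prop:ind} if it does. We obtain
\begin{equation}\label{eq:iso}
V_{f,l}\simeq V_{f',l}\otimes\chi
\end{equation}
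with $\chi$ of finite order. In the CM case $\chi^m=1$. In the non-CM
case $ud(T)\leq\mu(X)=1/r$, where $r$ is the order of $\chi^m$; so
$\chi^m=1$ under the hypothesis of b).

Regard $\chi$ as a primitive Dirichlet character. Then
$a_p(f)=a_p(f')\chi(p)$ for almost all $p$. Frobenius elements are
dense, and traces determine semisimple representations, so
\eqref{eq:iso} holds for every $l$. Given $p\nmid NN'$, take $l\neq p$.
Then \eqref{eq:iso} shows that $\chi$ is unramified at $p$, and taking
traces gives \eqref{eq:twist}. Taking determinants gives
$\omega(p)p^{k-1}=\omega'(p)\chi(p)^2p^{k'-1}$, whence $k=k'$ and
$\omega=\omega'\chi^2$. In a), the set $T$ contains the primes
$p\nmid NN'$ with $\chi(p)^m=1$, so its density is exactly $1/r$. This
proves a) and b).

For c), let $p$ be any prime and take $l\neq p$. By (1) and (3), the
composition factors of $V_{f,l}$ on $I_p$ are $1$ and $\omega$, and
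those of $V_{f',l}$ are $1$ and $\omega'$. So \eqref{eq:iso} gives
$\{1,\omega_p\}=\{\chi_p,\chi_p\omega'_p\}$, which yields the stated
alternative. If the conductors of $\omega$ and $\omega'$ are coprime,
then $\chi=1$, and $f=f'$ by the ordinary multiplicity one theorem for
newforms.
\end{proof}

We end with two examples which account for the form of Theorem
\ref{thm:mf}.

\begin{example}\label{ex:13}
The curves $X_1(13)$ and $X_0(13)$ have genus two and zero. So there is
a newform $f$ of weight $2$ and level $13$ with $\omega\neq1$, and
$\omega^6=1$ because $\omega$ is even. It does not have CM, since no
imaginary quadratic field is ramified only at $13$. Let $f'$ be the
newform of level $13$ with the complex conjugate coefficients. Then
$a_p(f)=a_p(f')\omega(p)$ for $p\neq13$, and $f\neq f'$ because $f$ does
not have CM.

For $m=6$ the set $T$ contains every $p\neq13$. Thus squarefree levels
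alone do not force $f=f'$, in either a) or b). For $m=1$ the set $T$
contains every $p\equiv1\pmod{13}$, yet \eqref{eq:twist} fails for the
trivial character. Thus the order of $\chi$ in a) need not divide $m$.
\end{example}

\begin{example}
For even $m$ the threshold $3/4$ cannot be lowered. Let $f$ have CM by
$K=\Q(i)$, with $V_{f,l}=\Ind\alpha$. Let $\epsilon$ be the quadratic
character of $K(\sqrt{2+i})/K$, and let $f'$ be the CM newform with
$V_{f',l}=\Ind(\alpha\epsilon)$. The character $\epsilon\epsilon^c$ cuts
out $K(\sqrt5)$, so $\epsilon\neq\epsilon^c$. With finitely many
exceptions, $T$ contains the primes inert in $K$, where both eigenvalues
vanish, and the primes split completely in $K(\sqrt5)$, where they agree
up to sign. Together these have density $3/4$. But an isomorphism
$V_{f',l}\simeq V_{f,l}\otimes\eta$ with $\eta$ of finite order would
force $\epsilon=\eta|_{G_K}$, and hence $\epsilon=\epsilon^c$.
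\end{example}

\end{document}
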